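\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\ol}{\overline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Irreducibility in dimensions seven and eight]{A short proof of irreducibility for automorphic Galois representations of dimensions seven and eight}
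\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a regular algebraic essentially self-dual cuspidal automorphic representation of $\GL_n(\mathbb{A}_{\Q})$, with $n=7$ or $8$. We give a short proof of Dai's theorem that $\rho_{\pi,\lambda}$ is irreducible for all but finitely many $\lambda$. For $n=7$ we exclude monodromy of type $G_2$, as Dai does. For $n=8$ no extra condition is needed. Most of the analysis by Lie type is replaced by one observation: all compatible systems whose Frobenius polynomials divide those of $\rho_{\pi}$ have a Hodge--Tate weight in common.
\end{abstract}

\maketitle

\section{Introduction}

Cuspidality of an automorphic representation is expected to force irreducibility of its Galois representations \cite{Ra08}, as Ribet \cite{Ri77} showed for modular forms. Let $\pi$ be a regular algebraic polarized cuspidal representation of $\GL_n$ over a totally real or CM field. Patrikis and Taylor \cite{PT15} proved that $\rho_{\pi,\lambda}$ is irreducible above a set of primes of positive density. Density one is known for many $n$ by \cite{CG13}, \cite{Xi19}, \cite{FW25} and \cite{Da26}. Irreducibility for all but finitely many $\lambda$ was proved by Hui \cite{Hu23} for $n\le6$, and by Dai \cite{Da25} over $\Q$ for $n=7,8$ under extra conditions.

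This paper gives a simpler proof of Dai's theorem. Write $\bG_\lambda$ for the Zariski closure of the image of $\rho_{\pi,\lambda}$, and $\bG_\lambda^{\der}$ for the derived group of its identity component.

\begin{thm}\label{main}
Let $n=7$ or $8$, and let $\{\rho_{\pi,\lambda}:\Gal_{\Q}\to\GL_n(\ol{E}_\lambda)\}_\lambda$ be the compatible system of a regular algebraic essentially self-dual cuspidal automorphic representation $\pi$ of $\GL_n(\mathbb{A}_{\Q})$. If $n=7$, assume that no $\bG_\lambda^{\der}$ is the group $G_2$ in its standard representation. Then $\rho_{\pi,\lambda}$ is reducible for only finitely many $\lambda$.
\end{thm}

This contains \cite[Theorem 1.1]{Da25}, which for $n=8$ also imposes a condition on the Hodge--Tate weights in the spin case. Lee \cite[Corollary 1.3]{Le26} has already removed that condition, by combining Dai's theorem with a further study of spin monodromy. Lee also reports an announcement by OpenAI of a general $\lambda$-independence theorem for the groups $\bG_\lambda^\circ$. We have not seen that work, and nothing here depends on it.

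The proof in \cite{Da25} reduces to the Lie-irreducible case, using \cite{Xi19} and \cite{Hu23}, and then works through a table of fifteen Lie types. It relies on algebraic envelopes, the classification of rectangular representations and lifting theorems in $p$-adic Hodge theory. We need none of this. The deep results that we do use are all inputs of \cite{Da25} as well: irreducibility at one place, potential automorphy, Serre's modularity conjecture and Serre's $\lambda$-independence theorem.

Our main tool is Proposition \ref{key}. It gives an integer $a_0$ that is a Hodge--Tate weight of every nonzero compatible system whose Frobenius polynomials divide those of $\rho_\pi$. If $\rho_{\pi,\lambda}$ is reducible, some constituent $W$ does not have the weight $a_0$. Then $W$ lies in no compatible system, and for large $\lambda$ its reduction has no constituent of dimension $1$ or $2$. As $\dim W\le7$, only two cases are left.

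Several ideas come from earlier work. Divisibility of Frobenius polynomials is the weak divisibility of B\"ockle and Hui \cite{BH25}. Minuscule weights are used to compare Frobenius polynomials of abelian varieties in \cite{THu17}. Our treatment of small residual constituents follows the method of Dieulefait \cite{Di02}; see also \cite{CG13} and \cite{Hu23}. Applying potential automorphy to an auxiliary orthogonal representation, as we do in Section \ref{case2}, is an idea of \cite{Da25} that is also used in \cite{Le26}. Lemma \ref{sign} is related to arguments on inner automorphisms in \cite{LP92}, \cite{Xi19} and \cite{Da26}.

Section 2 states the results we quote. Section 3 studies the divisors of $\rho_\pi$, and Section 4 proves the theorem.

\section{Preliminaries}

\subsection{Compatible systems and $\ell$-independence}\label{systems}

From now on $\lambda$ denotes an embedding $\ol{\Q}\to\ol{\Q}_\ell$. The phrase ``for $\ell\gg0$'' means for all $\lambda$ whose residue characteristic $\ell$ exceeds a bound depending only on $\pi$. Frobenius elements are arithmetic, and $c$ is a complex conjugation. The cyclotomic character $\varepsilon$ has Hodge--Tate weight $1$ and reduction $\omega$. We write $\ol r$ for the semisimplified reduction of an $\ell$-adic representation $r$. Constituents are always irreducible.

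\begin{defn}
A compatible system $\sigma$ is a family of continuous semisimple representations $\sigma_\lambda:\Gal_{\Q}\to\GL_d(\ol{\Q}_\ell)$ with the following properties.
\begin{enumerate}[(i)]
\item There are a number field $E\subset\ol{\Q}$ and, for $p$ outside a finite set, polynomials $P_{\sigma,p}\in E[T]$ such that, if $\ell\ne p$, then $\sigma_\lambda$ is unramified at $p$ with Frobenius polynomial $\lambda(P_{\sigma,p})$.
\item Each $\sigma_\lambda$ is Hodge--Tate at $\ell$, with a multiset of weights $\HT(\sigma)$ independent of $\lambda$.
\end{enumerate}
\end{defn}

Compatible systems are stable under sums, duals, tensor products, and symmetric and exterior powers. By Chebotarev's theorem, two systems that are isomorphic at one $\lambda$ are isomorphic at every $\lambda$. A Hodge--Tate character of a number field comes from an algebraic Hecke character \cite[Chapter III]{Se68}. Hence its induction to $\Q$ lies in a compatible system, and if the field is totally real then its Hodge--Tate weights are all equal.

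The monodromy group of a representation is the Zariski closure of its image.

\begin{thm}[\cite{Se81}, \cite{LP92}; see {\cite[\S2.5]{Hu23}}]\label{indep}
In a compatible system, the component group of the monodromy group is independent of $\lambda$. So is the formal character, that is, the conjugacy class in $\GL_d$ of a maximal torus.
\end{thm}

Let $r$ be a semisimple Hodge--Tate representation, with monodromy group $\bG$ and maximal torus $\bT\subset\bG^\circ$. There is a cocharacter $h$ of $\bT$ such that the Hodge--Tate weights of any algebraic representation of $\bG$ are the integers $\langle x,h\rangle$, where $x$ runs over its $\bT$-weights \cite[\S1.4]{Se79}. Suppose that $r$ is irreducible with distinct Hodge--Tate weights. Then its $\bT$-weights are distinct, and Clifford theory gives
\begin{equation}\label{clifford}
r|_{\bG^\circ}=V_1\oplus\dots\oplus V_s,
\end{equation}
where the $V_i$ are irreducible, pairwise non-isomorphic and permuted transitively by $\bG$. In particular $r$ is induced from a number field of degree $s$.

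We use two classical lists. The irreducible connected semisimple subgroups of $\GL_4$ are $\SL_4$, $\mathrm{Sp}_4$, $\SO_4$ and $\Sym^3\SL_2$. Those of $\SO_7$ are $\SO_7$, $G_2$ and $\Sym^6\SL_2$.

\subsection{Automorphic Galois representations}

We call $r$ \emph{polarized} with multiplier $\mu$ if it preserves a non-degenerate bilinear form up to the character $\mu$, and the form is symmetric when $\mu(c)=1$ and alternating when $\mu(c)=-1$. Let $\pi$ be as in Theorem \ref{main}, and write $\rho=\{\rho_\lambda\}$ for its compatible system. After a cyclotomic twist we may assume that the Hodge--Tate weights are non-negative.

\begin{thm}[{\cite[Theorem 2.1.1]{BLGGT14}}]\label{aut}
There are integers $w\ge0$ and $N\ge1$, and a product $\mu$ of $\varepsilon^w$ with a Dirichlet character modulo $N$, such that:
\begin{enumerate}[(i)]
\item Each $\rho_\lambda$ is polarized with multiplier $\mu$.
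\item The prime-to-$\ell$ conductor of $\rho_\lambda$ divides $N$, and $\rho_\lambda$ is crystalline if $\ell\nmid N$.
\item For $p\nmid N$, the roots of $P_{\rho,p}$ have complex absolute value $p^{w/2}$.
\item $\HT(\rho)$ consists of $n$ distinct integers in $[0,w]$.
\end{enumerate}
\end{thm}

The sign in (i) is due to Bella\"iche and Chenevier, and it holds for every choice of essential self-duality of $\pi$. So if $\rho\cong\rho\otimes\eta$ for a quadratic character $\eta$, then (i) also holds for $\mu\eta$, by strong multiplicity one.

\begin{thm}[{\cite[Theorem D]{PT15}}]\label{oneplace}
There is a $\lambda_0$ such that $\rho_{\lambda_0}$ is irreducible.
\end{thm}

\begin{thm}[{\cite[Theorem C, Lemma 1.4.3]{BLGGT14}}]\label{potaut}
Let $\ell\ge2(d+1)$. Let $r:\Gal_{\Q}\to\GL_d(\ol{\Q}_\ell)$ be polarized, unramified almost everywhere, and crystalline with distinct Hodge--Tate weights in $[0,\ell-2]$. If $\ol r$ is irreducible on $\Gal_{\Q(\zeta_\ell)}$, then $r$ lies in a compatible system.
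\end{thm}

\subsection{Residual representations}\label{residual}

Let $\tau$ be a representation of $\Gal_{\Q}$ over $\ol{\mathbb{F}}_\ell$. On inertia, an $m$-dimensional constituent of $\tau|_{\Gal_{\Q_\ell}}$ is the sum of the conjugates of some $\omega_m^e$, where $\omega_m$ is a fundamental character of level $m$ and $0\le e<\ell^m-1$. Take the $m$ digits of $e$ in base $\ell$, for every such constituent. They form the multiset $\wt(\tau)$ of \emph{tame inertia weights}. On inertia, $\det\tau$ is $\omega$ raised to the sum of these weights. The weights of $\tau\otimes\omega^k$ and $\tau^\vee\otimes\omega^k$ are $k+\wt(\tau)$ and $k-\wt(\tau)$, whenever these lie in $[0,\ell-2]$.

\begin{thm}\label{reduction}
Let $\ell\ge5$. Let $r$ be an $\ell$-adic representation of $\Gal_{\Q}$ that is unramified almost everywhere and crystalline with Hodge--Tate weights in $[0,\ell-2]$.
\begin{enumerate}[(i)]
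\item \cite{FL82} We have $\wt(\ol r)=\HT(r)$.
\item \cite{Li89} The prime-to-$\ell$ conductor of $\ol r$ divides that of $r$.
\item \cite{Se18} If $r$ is orthogonal with multiplier $\chi$, then $\ol r$ is orthogonal with multiplier $\ol\chi$.
\item \cite{KW09} Let $\tau$ be an odd two-dimensional constituent of $\ol r$, with weights $a<b$. Then $\tau\otimes\omega^{-a}$ arises from a newform of weight $b-a+1$ whose level is the prime-to-$\ell$ conductor of $\tau$.
\end{enumerate}
\end{thm}

Part (iii) reduces to the case $\chi=1$ on a double cover of the group where $\chi$ has a square root. The weight in (iv) is the one given by Serre's recipe \cite[\S2]{Se87}. Indeed, $\tau\otimes\omega^{-a}$ is Fontaine--Laffaille with weights $0$ and $b-a$. So on inertia it is $\omega_2^{b-a}\oplus\omega_2^{\ell(b-a)}$ or an extension of $1$ by $\omega^{b-a}$, and it is finite flat if $b-a=1$.

\begin{lem}\label{twist}
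Let $\ell\ge4w+3$, and let $\tau$ be irreducible with $\wt(\tau)\subset[0,2w]$. Every character $\theta$ with $\tau\cong\tau\otimes\theta$ is unramified at $\ell$. Moreover $\tau$ is irreducible on $\Gal_{\Q(\zeta_\ell)}$.
\end{lem}
\begin{proof}
After possibly inverting $\theta$, it equals $\omega^k$ on inertia with $0\le k\le(\ell-1)/2$. Then $\wt(\tau)=k+\wt(\tau)$, so $k=0$. If $\tau$ were reducible on $\Gal_{\Q(\zeta_\ell)}$, Clifford theory would give such a $\theta\ne1$ among the powers of $\omega$.
\end{proof}

Together with Theorem \ref{potaut}, this gives the following.

\begin{cor}\label{extend}
Let $\ell\gg0$. Let $r$ be polarized of dimension at most $8$, unramified almost everywhere, and crystalline with distinct Hodge--Tate weights in $[0,2w]$. If $\ol r$ is irreducible, then $r$ lies in a compatible system.
\end{cor}

For $\ell\gg0$, both $\rho_\lambda$ and $\ol\rho_\lambda$ have $n$ distinct weights. So each constituent $X$ of either one occurs once, and is determined by any one of its weights. The representation
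$$X^*=X^\vee\otimes\mu$$
is again a constituent, and its weights are obtained by $a\mapsto w-a$. We call $X$ \emph{self-dual} if $X\cong X^*$. This holds as soon as two weights of $X$ have sum $w$. A non-degenerate form with multiplier $\mu$ stays non-degenerate on a self-dual constituent, since otherwise that constituent would occur twice.

\section{Divisors of $\rho$}

Fix $\lambda_0$ as in Theorem \ref{oneplace}. Put $V=\rho_{\lambda_0}$ and $\bG=\bG_{\lambda_0}$, and let $\bT$, $h$ and $V_1,\dots,V_s$ be as in Section \ref{systems}.

\begin{defn}
A compatible system $\sigma$ divides a compatible system $\sigma'$ if $P_{\sigma,p}$ divides $P_{\sigma',p}$ for almost all $p$. It divides $\sigma'$ modulo $\lambda$ if, for all $g\in\Gal_{\Q}$, the characteristic polynomial of $\ol\sigma_\lambda(g)$ divides that of $\ol{\sigma}'_\lambda(g)$.
\end{defn}

\begin{lem}\label{finite}
Let $\sigma$ and $\sigma'$ run over finite sets of compatible systems that depend only on $\pi$. For $\ell\gg0$, if $\sigma$ divides $\sigma'$ modulo $\lambda$, then $\sigma$ divides $\sigma'$.
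\end{lem}
\begin{proof}
If $\sigma$ does not divide $\sigma'$, fix a $p$ for which $P_{\sigma',p}$ has nonzero remainder on division by $P_{\sigma,p}$. This remainder is nonzero modulo $\lambda$ for $\ell\gg0$.
\end{proof}

\begin{lem}\label{weights}
If $\sigma$ divides $\wedge^d\rho$, then $\sigma_{\lambda_0}$ is an algebraic representation of $\bG$, and its $\bT$-weights form a submultiset of those of $\wedge^dV$.
\end{lem}
\begin{proof}
Let $\bG'$ be the monodromy group of $V\oplus\sigma_{\lambda_0}$. Divisibility of characteristic polynomials is a Zariski closed condition, so by Chebotarev's theorem it holds on all of $\bG'$. The kernel of $\bG'\to\bG$ therefore consists of unipotent elements. It is trivial because $\bG'$ is reductive. Now evaluate the characteristic polynomials at a generic element of $\bT$.
\end{proof}

We recall a fact about connected reductive groups \cite[VIII, \S7.3]{Bo05}. The weights of an irreducible representation lie in one coset of the root lattice. That coset has a least dominant element, which is minuscule or zero on the derived group, and this element is a weight of the representation. Let $x_i$ be this element for $V_i$. The $x_i$ are distinct, because the weights of $V$ are. Put
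$$a_0=\langle x_1,h\rangle.$$

\begin{prop}\label{key}
Let $\sigma\ne0$ be a compatible system dividing $\rho$. Then $x_1,\dots,x_s$ are $\bT$-weights of $\sigma_{\lambda_0}$. In particular $a_0\in\HT(\sigma)$ and $\dim\sigma\ge s$.
\end{prop}
\begin{proof}
By Lemma \ref{weights}, $\sigma_{\lambda_0}$ shares a weight with some $V_j$. The normalizer of $\bT$ in $\bG$ preserves the weights of $\sigma_{\lambda_0}$. It meets every component of $\bG$, so it permutes the $V_i$ transitively. Hence each $V_i$ shares a weight with some irreducible $\bG^\circ$-summand of $\sigma_{\lambda_0}$. This summand belongs to the same coset of the root lattice as $V_i$, and so has the weight $x_i$.
\end{proof}

Next we produce divisors from small constituents of $\ol\rho_\lambda$. Let $\mathcal{C}$ be the finite set of systems $\chi\varepsilon^k$, where $\chi$ is a Dirichlet character modulo $N$ and $0\le k\le nw$.

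\begin{prop}\label{small}
Let $\ell\gg0$, and let $\tau$ be a constituent of $\ol\rho_\lambda$ of dimension $d$.
\begin{enumerate}[(i)]
\item The weights of $\tau$ have sum $dw/2$, and $\det\tau$ is the reduction of a member of $\mathcal{C}$ that divides $\wedge^d\rho$.
\item Suppose that $d\le2$, or that $d=3$ and $\tau$ is self-dual. Then $\rho$ has a divisor $\sigma\ne0$ with $\HT(\sigma)\subset\wt(\tau)$. In particular $a_0\in\wt(\tau)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $k$ be the sum of the weights. The prime-to-$\ell$ conductor of $\tau$ divides $N$, so $\det\tau$ is the reduction of some $\chi\varepsilon^k\in\mathcal{C}$. This system divides $\wedge^d\rho$ modulo $\lambda$, hence divides it by Lemma \ref{finite}. Theorem \ref{aut}(iii) then gives $k=dw/2$.

(ii) For $d=1$ this is (i). Let $d=3$ and $\theta=\ol\mu^{-1}\det\tau$. By (i), $\theta$ is the reduction of some $\sigma\in\mathcal{C}$ of weight $w/2$. Self-duality gives $w/2\in\wt(\tau)$ and $\theta^2=\ol\mu$. So $\tau\otimes\theta^{-1}$ is isomorphic to its contragredient and has determinant $1$. Every element of its image therefore has the eigenvalue $1$. Thus $\sigma$ divides $\rho$ modulo $\lambda$, and Lemma \ref{finite} applies.

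Let $d=2$, with weights $a<b$. If $\tau$ is odd, Theorem \ref{reduction}(iv) shows that it is the reduction of $\sigma=\rho_f\otimes\varepsilon^a$, for a newform $f$ of weight $b-a+1$ and level dividing $N$. We have $\HT(\sigma)=\{a,b\}$, and there are finitely many such systems. So Lemma \ref{finite} applies again.

It remains to show that $\tau$ cannot be even. By (i) we have $a+b=w$, so $\tau$ is self-dual. If $\tau(c)=\pm1$, it follows that $\mu(c)=1$. Then $\rho_\lambda$, $\ol\rho_\lambda$ and $\tau$ are orthogonal. Hence $\tau=\Ind_K^{\Q}\psi$ for a character $\psi$, where $K$ is the quadratic field cut out by $\ol\mu^{-1}\det\tau$. This field is real, of conductor dividing $N$. For each of the finitely many such $K\subset\ol{\Q}$, fix a totally positive unit $u\ne1$ with $u\equiv1\pmod N$. Its conjugate is $u^{-1}$. The character $\psi$ has prime-to-$\ell$ conductor dividing $N$, and exponents $a$ and $b$ on inertia above $\ell$. Artin reciprocity applied to $u$ gives $u^{b-a}\equiv1$ modulo $\lambda$. This is false for $\ell\gg0$.
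\end{proof}

\section{Proof}

Suppose that $\ell\gg0$ and that $\rho_\lambda$ is reducible. Put $\bH=\bG_\lambda$. The constituents of $\rho_\lambda$ have disjoint sets of Hodge--Tate weights, so we can choose a constituent $W$ with $a_0\notin\HT(W)$. Propositions \ref{key} and \ref{small}(ii) show:
\begin{enumerate}[(A)]
\item $W$ lies in no compatible system. In particular it is not induced from a character.
\item The constituents of $\ol W$ have dimension at least $3$, and those of dimension $3$ are not self-dual.
\end{enumerate}
Suppose that $\ol W$ has no constituent of dimension $3$. Since $\dim W\le7$, it is then irreducible, of dimension at least $4$. By (A) and Corollary \ref{extend}, $W$ is not self-dual, so $W\oplus W^*\subset\rho_\lambda$. We therefore have two cases to exclude.
\begin{enumerate}[(1)]
\item $\ol W$ has a three-dimensional constituent $\tau$ that is not self-dual.
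\item $n=8$ and $\rho_\lambda=W\oplus W^*$, where $\ol W$ is irreducible of dimension $4$.
\end{enumerate}

\subsection{Case (1)}

Write $\ol\rho_\lambda=\tau\oplus\tau^*\oplus\nu$, with $\dim\nu=n-6$. Applying Proposition \ref{small}(ii) to a constituent of $\nu$ gives a divisor $\sigma$ of $\rho$. By Proposition \ref{key},
$$s\le\dim\sigma\le n-6\le2.$$

Suppose that $s=2$. Then $\dim V_1=4$, and $x_1$ is the only weight common to $\sigma_{\lambda_0}$ and $V_1$. So $x_1$ is fixed by the Weyl group of $\bG^\circ$, and restricts to the zero weight of $\bG^{\der}$. But none of the four irreducible semisimple subgroups of $\GL_4$ has a zero weight. Hence $s=1$.

Now $V$ is an irreducible representation of $\bG^{\der}$ with distinct weights, and $V\cong V^\vee$ for this group. Let $x$ be the class of its weights modulo the root lattice, so that $2x=0$. By Proposition \ref{small}(i) for $\tau$, a character divides $\wedge^3\rho$. So $3x=0$ by Lemma \ref{weights}. Hence $x=0$, and zero is a weight of $V$. The other weights come in opposite pairs, so $n=7$. By the hypothesis of Theorem \ref{main}, $\bG^{\der}$ is then $\SO_7$ or $\Sym^6\SL_2$.

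The representation $\wedge^3\ol\rho_\lambda$ contains $\det\tau\oplus\det\tau^*\oplus(\tau\otimes\tau^*\otimes\nu)$. On the last summand, each $g$ has the eigenvalue $(\ol\mu\nu)(g)$ at least three times. By Lemma \ref{finite}, a sum of five members of $\mathcal{C}$ divides $\wedge^3\rho$. So the zero weight of $\bG^{\der}$ has multiplicity at least $5$ in $\wedge^3V$. For $\SO_7$ this multiplicity is $3$. Hence $\bG^{\der}=\Sym^6\SL_2$.

By Theorem \ref{indep}, a maximal torus of $\bH^{\der}$ is conjugate to a subtorus of
$$(\bT\cap\SL_7)^\circ=\{\mathrm{diag}(t^3,t^2,\dots,t^{-3})\}.$$
By (A) and \eqref{clifford} for $W$, the group $\bH^{\der}$ is not trivial. So its Lie algebra is $\mathfrak{sl}_2$, acting with weights $0,\pm j,\pm2j,\pm3j$ for an integer $j>0$. The irreducible summand containing the even weight $2j$ also contains the weight $0$. Hence $\rho_\lambda$ has no one-dimensional constituent. However, $\ol W$ is $\tau$ or $\tau\oplus\tau^*$ by (B). So $W\oplus W^*$ or $W$ has codimension one in $\rho_\lambda$, a contradiction.

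\subsection{Case (2)}\label{case2}

Put $R=\wedge^2W$ and $\delta=\det W$. The wedge product makes $R$ orthogonal with multiplier $\delta$. Let $b_1,\dots,b_4$ be the Hodge--Tate weights of $W$. Their sum is $2w$ by Proposition \ref{small}(i), so $\delta\mu^{-2}$ has finite order. No sum $b_i+b_j$ equals $w$, because $W$ is not self-dual. An equality $b_i+b_j=b_k+b_l$ between complementary pairs would force both sides to equal $w$. Hence
\begin{equation}\label{regular}
\HT(R)\text{ consists of six distinct integers in }[0,2w],\text{ all different from }w.
\end{equation}

\begin{lem}\label{wedge}
Every constituent of $R$ has irreducible reduction.
\end{lem}
\begin{proof}
We use the Klein correspondence. A nonzero totally isotropic subspace of $\wedge^2\ol W$ has the form $\wedge^2P$, $L\wedge Y$, $L\wedge\ol W$ or $\wedge^2Y$, for a uniquely determined plane $P$, line $L$ or hyperplane $Y$ in $\ol W$. As $\ol W$ is irreducible, no such subspace is Galois stable. So $\ol R=\wedge^2\ol W$ is an orthogonal sum of non-degenerate constituents. The weights of each constituent are stable under $a\mapsto2w-a$, so its dimension is even by \eqref{regular}. Since $\ol R$ is multiplicity free of dimension $6$, it suffices to lift each two-dimensional constituent $U$ to a subrepresentation of $R$.

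The two isotropic lines of $U$ are $\wedge^2P$ and $\wedge^2P'$, where $\ol W=P\oplus P'$, and Galois interchanges them. So $\ol W=\Ind_K^{\Q}P$ and $U=\Ind_K^{\Q}\det P$ for a quadratic field $K$. Its character $\eta$ satisfies $\ol W\cong\ol W\otimes\eta$. By Lemma \ref{twist}, $\eta$ is unramified outside $N$, so it lies in a finite set. As $\ol\rho_\lambda\cong\ol\rho_\lambda\otimes\eta$, Lemma \ref{finite} gives $\rho\cong\rho\otimes\eta$. Comparing Hodge--Tate weights, we get $W\cong W\otimes\eta$. Thus $W=\Ind_K^{\Q}r$, where we may take $\ol r\cong P$. Then $\Ind_K^{\Q}\det r\subset R$ lifts $U$.
\end{proof}

\begin{lem}\label{forms}
If $\delta(c)=1$, then $\mu$ occurs in $\wedge^2V$. If $\delta=\mu^2$, then $\mu$ also occurs in $\Sym^2V$.
\end{lem}
\begin{proof}
The Klein correspondence for $W$ shows that each constituent of $R$ is non-degenerate. If $\delta(c)=1$, each constituent is therefore polarized. By \eqref{regular}, Lemma \ref{wedge} and Corollary \ref{extend}, $R$ lies in a compatible system. So does $\delta$. For the group $\GL(W)$ we have
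$$W\otimes W^\vee\cong1\oplus(\wedge^2R\otimes\delta^{-1}),\qquad \Sym^2W\oplus(\Sym^2W^\vee\otimes\delta)\cong\wedge^3R\otimes\delta^{-1}.$$
It follows that
\begin{align*}
\wedge^2\rho_\lambda&\cong\mu\oplus(\wedge^2R\otimes\mu\delta^{-1})\oplus R\oplus(R^\vee\otimes\mu^2),\\
\Sym^2\rho_\lambda&\cong\mu\oplus(\wedge^2R\otimes\mu\delta^{-1})\oplus(\wedge^3R\otimes\delta^{-1})\qquad\text{if }\delta=\mu^2.
\end{align*}
Every term lies in a compatible system, so these isomorphisms also hold at $\lambda_0$.
\end{proof}

\begin{lem}\label{sign}
If $W$ is irreducible on $\bH^\circ$, then $\delta=\mu^2$.
\end{lem}
\begin{proof}
If $\bH^{\der}$ acted on $W$ through $\mathrm{Sp}_4$, $\SO_4$ or $\Sym^3\SL_2$, the $b_i$ would be symmetric about their mean $w/2$, contrary to \eqref{regular}. So $\bH^{\der}=\SL_4$, acting on $\rho_\lambda$ by $\mathrm{Std}\oplus\mathrm{Std}^\vee$ with eight distinct weights.

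Let $m=[\bG:\bG^\circ]$, and let $C$ be a component of $\bG$. Its preimage in $\Gal_{\Q}$ is a coset of an open subgroup. The Zariski closure of the image of this coset under $\rho_\lambda$ contains a coset of $\SL_4$. That coset has a representative that is scalar on each of $W$ and $W^*$. Multiplying it by a generic diagonal element of $\SL_4$ gives an element whose $m$-th power has distinct eigenvalues. This condition is Zariski open and depends only on the characteristic polynomial. So, by Chebotarev's theorem and compatibility, there is a Frobenius element $g\in C$ such that $g^m$ has distinct eigenvalues.

Choose a maximal torus of $\bG^\circ$ containing $g^m$. Both $g$ and this torus are diagonal in an eigenbasis of $g^m$, so they commute. An automorphism of $\bG^\circ$ that fixes a maximal torus pointwise is inner. Hence $\bG=Z\cdot\bG^\circ$, where $Z$ is the centralizer of $\bG^\circ$ in $\bG$. The group $Z$ preserves each $V_i$, so $s=1$ and $Z$ consists of scalars.

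The image of $\bG$ in $\PGL_8$ is therefore connected. By Theorem \ref{indep} for $\rho\otimes\rho^\vee$, so is the image of $\bH$. Now $\delta\mu^{-2}$ is an algebraic character of $\bH$ that has finite order and is trivial on scalars. Hence it is trivial.
\end{proof}

By Schur's lemma, $\mu$ occurs only once in $V\otimes V$. So Lemmas \ref{forms} and \ref{sign} show that $W$ is reducible on $\bH^\circ$. By (A) and \eqref{clifford}, we then have $W=\Ind_K^{\Q}r$ for a quadratic field $K$. Let $\eta$ be its character. If $K$ were real, $\Ind_K^{\Q}\det r\subset R$ would have two equal Hodge--Tate weights, contrary to \eqref{regular}. So $K$ is imaginary. Then $c$ has trace $0$ on $W$, and $\delta(c)=1$.

Since $W\cong W\otimes\eta$, we have $\rho\cong\rho\otimes\eta$, and replacing $\mu$ by $\mu\eta$ does not change $W^*$. Thus Theorem \ref{aut}(i) and Lemma \ref{forms} hold for both $\mu$ and $\mu\eta$. One of these two characters is even. It occurs in $\Sym^2V$ by Theorem \ref{aut}(i), and in $\wedge^2V$ by Lemma \ref{forms}. This contradicts Schur's lemma.

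Both cases are impossible, so $\rho_\lambda$ is irreducible for $\ell\gg0$. Only finitely many places of $E$ lie above the remaining primes, and Theorem \ref{main} follows. \qed

\begin{thebibliography}{BLGGT14}

\bibitem[BLGGT14]{BLGGT14} T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. 179 (2014).

\bibitem[BH25]{BH25} G. B\"ockle and C.-Y. Hui, \emph{Weak abelian direct summands and irreducibility of Galois representations}, arXiv:2404.08954.

\bibitem[Bo05]{Bo05} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9}, Springer, 2005.

\bibitem[CG13]{CG13} F. Calegari and T. Gee, \emph{Irreducibility of automorphic Galois representations of $\GL(n)$, $n$ at most $5$}, Ann. Inst. Fourier 63 (2013).

\bibitem[Da25]{Da25} B. Dai, \emph{On irreducibility of certain low dimensional automorphic Galois representations}, arXiv:2510.12496.

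\bibitem[Da26]{Da26} B. Dai, \emph{Irreducibility of polarized automorphic Galois representations of type $G_2$}, arXiv:2611.39157.

\bibitem[Di02]{Di02} L. Dieulefait, \emph{On the images of the Galois representations attached to genus $2$ Siegel modular forms}, J. Reine Angew. Math. 553 (2002).

\bibitem[FW25]{FW25} Z. Feng and D. Whitmore, \emph{Irreducibility of polarized automorphic Galois representations in infinitely many dimensions}, arXiv:2507.22631.

\bibitem[FL82]{FL82} J.-M. Fontaine and G. Laffaille, \emph{Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).

\bibitem[Hu23]{Hu23} C.-Y. Hui, \emph{Monodromy of subrepresentations and irreducibility of low degree automorphic Galois representations}, J. London Math. Soc. 108 (2023).

\bibitem[THu17]{THu17} T. Hui, \emph{A radical characterization of abelian varieties}, arXiv:1708.07899.

\bibitem[KW09]{KW09} C. Khare and J.-P. Wintenberger, \emph{Serre's modularity conjecture (I), (II)}, Invent. Math. 178 (2009); completed by M. Kisin, \emph{Modularity of $2$-adic Barsotti--Tate representations}, same volume.

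\bibitem[LP92]{LP92} M. Larsen and R. Pink, \emph{On $\ell$-independence of algebraic monodromy groups in compatible systems of representations}, Invent. Math. 107 (1992).

\bibitem[Le26]{Le26} W. Lee, \emph{On algebraic monodromy groups of odd spin and half-spin representations}, arXiv:2612.35208.

\bibitem[Li89]{Li89} R. Livn\'e, \emph{On the conductors of mod $\ell$ Galois representations coming from modular forms}, J. Number Theory 31 (1989).

\bibitem[PT15]{PT15} S. Patrikis and R. Taylor, \emph{Automorphy and irreducibility of some $l$-adic representations}, Compos. Math. 151 (2015).

\bibitem[Ra08]{Ra08} D. Ramakrishnan, \emph{Irreducibility and cuspidality}, in Representation theory and automorphic forms, Progr. Math. 255, 2008.

\bibitem[Ri77]{Ri77} K. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, in Modular functions of one variable V, Lecture Notes in Math. 601, 1977.

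\bibitem[Se68]{Se68} J.-P. Serre, \emph{Abelian $l$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[Se79]{Se79} J.-P. Serre, \emph{Groupes alg\'ebriques associ\'es aux modules de Hodge--Tate}, Ast\'erisque 65 (1979).

\bibitem[Se81]{Se81} J.-P. Serre, \emph{Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}, in \OE uvres IV, no. 133.

\bibitem[Se87]{Se87} J.-P. Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\Gal(\ol{\Q}/\Q)$}, Duke Math. J. 54 (1987).

\bibitem[Se18]{Se18} J.-P. Serre, \emph{On the mod $p$ reduction of orthogonal representations}, in Lie groups, geometry, and representation theory, Progr. Math. 326, 2018; arXiv:1708.00046.

\bibitem[Xi19]{Xi19} Y. Xia, \emph{Irreducibility of automorphic Galois representations of low dimensions}, Math. Ann. 374 (2019).

\end{thebibliography}

\end{document}
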